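\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\BB}{{\bf B}_F}
\newcommand{\zero}{{\bf 0}}
\title{A short proof of the curvature bound for transversal fluctuations in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In first passage percolation on $\ZZ^2$, let $u$ be a boundary point of the asymptotic shape, with one-sided curvature exponents $\kappa^\pm(u)$. Zhang (2007) proved that the transversal fluctuation exponent satisfies $\xi(u)\leq 1-\max\{\kappa^-(u),\kappa^+(u)\}/2$, with a stretched exponential tail bound. We give a short and self-contained proof. Earlier arguments rely on Alexander's approximation theory for subadditive functions. We replace it by the fact that every lattice path from $\zero$ to $2x$ has a subpath with displacement $x$. The geometry of the shape is handled by one application of the triangle inequality.
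\end{abstract}

\section{Introduction of the model and results.}
Let the edges $e$ of $\ZZ^2$ carry independent passage times $t(e)\geq 0$ with distribution $F$. The passage time $T(\gamma)$ of a path $\gamma$ is the sum of $t(e)$ along it, and $T(y,z)$ is the infimum of $T(\gamma)$ over paths from $y$ to $z$. A path attaining the infimum is {\em optimal}; it need not be unique or self-avoiding. A point of $\RR^2$ used as an endpoint stands for a nearest vertex, chosen by a fixed rule. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for the Euclidean norm. Throughout, with $p_c=1/2$, we assume
\[
F(0)<p_c\quad\mbox{and}\quad \EE\exp(\lambda t(e))<\infty\ \mbox{ for some }\lambda>0. \tag{1.1}
\]

The mean $g(x)=\EE T(\zero,x)$ is subadditive on $\ZZ^2$, so
\[
\mu(x)=\lim_{k\to\infty}g(kx)/k\leq g(x). \tag{1.2}
\]
Under (1.1), $\mu$ extends to a norm on $\RR^2$ (Kesten (1986)). Its unit ball $\BB$ is the {\em asymptotic shape}.

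For $u\in\partial\BB$ and an integer $n\geq1$, let $M_n(u)$ be the set of vertices on optimal paths from $\zero$ to $nu$. Let ${\bf L}_u$ be the line through $\zero$ and $u$. The {\em transversal fluctuation} and its exponent are
\[
h_n(u)=\max\{{\rm dist}(v,{\bf L}_u):v\in M_n(u)\},
\]
\[
\xi(u)=\inf\Big\{s>0:\liminf_{n\to\infty}\PP[h_n(u)\leq n^s]>0\Big\},
\]
where dist is the Euclidean distance.

Newman and Piza (1995) showed that $\xi(u)\leq 3/4$ when the shape is quadratically curved at $u$. Zhang (2007) allowed curvature of any order and required it on one side only. To state his result, let $\theta_0$ be the polar angle of $u$, and let ${\bf S}$ be a supporting line of $\BB$ at $u$. The ray with angle $\theta$ near $\theta_0$ meets $\partial\BB$ at radius $r_{\bf B}(\theta)$. It meets ${\bf S}$ at a point with radius $r_{\bf S}(\theta)$, whose distance from $u$ we call $d_\theta$. For $0<l\leq1$, consider the condition
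\[
r_{\bf S}(\theta)-r_{\bf B}(\theta)\geq c\,d_\theta^{1/l}. \tag{1.3}
\]
Let ${\bf S}^-$ and ${\bf S}^+$ be the two extreme supporting lines at $u$. The exponent $\kappa^-(u)$ is the supremum of those $l$ for which (1.3) holds with ${\bf S}={\bf S}^-$ and some $c>0$ on some interval $[\theta_0-\epsilon,\theta_0]$. It is $0$ if there is no such $l$. The exponent $\kappa^+(u)$ is defined in the same way from ${\bf S}^+$ and $[\theta_0,\theta_0+\epsilon]$. Our proof works for any supporting line, so it does not matter which extreme line is paired with which side.

\medskip\noindent
{\bf Theorem 1} (Zhang). {\em Assume (1.1). Let $u\in\partial\BB$, $q=\max\{\kappa^-(u),\kappa^+(u)\}$ and $\delta>0$. There is $C_1=C_1(F,u,\delta)$ such that, for every $n\geq1$,}
\[
\PP\big[h_n(u)>C_1n^{1-q/2+\delta}\big]\leq\exp(-n^{\delta/2}). \tag{1.4}
\]

\noindent
{\bf Corollary.} {\em Under (1.1), $\xi(u)\leq1-\max\{\kappa^-(u),\kappa^+(u)\}/2$.}

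\medskip\noindent
{\bf Remark 1.} This is Theorem 1 of Zhang (2007), with the constants on the right of (1.4) made equal to $1$. As in his proof, the dependence on $u$ enters through (1.3). His Theorems 2--4 concern special distributions whose shape has a flat segment, and are not treated here.

\medskip
We deduce Theorem 1 from an estimate that needs no curvature assumption.

\medskip\noindent
{\bf Theorem 2.} {\em Assume (1.1). There is $C=C(F)$ with the following property. Let $u\in\partial\BB$, and let $w$ be a Euclidean unit vector parallel to a supporting line of $\BB$ at $u$. For $n\geq2$ and $0\leq s\leq n$, with probability at least $1-\exp(-s)$,}
\[
\mu(nu+hw)\leq n+C(s+\log n)\sqrt n\quad\mbox{\em for all } |h|\leq h_n(u). \tag{1.5}
\]

We keep the plan of Newman and Piza: a distant vertex forces a detour in the norm $\mu$, and this detour must be paid for by fluctuations of $T$. Their proof, Zhang's, and the later versions in Chatterjee (2013) and Auffinger and Damron (2014) all compare $g$ with $\mu$ by Alexander's method. Under (1.1), Alexander (1997) proved that $g(x)-\mu(x)=O(|x|^{1/2}\log|x|)$, using skeletons of paths, a convex hull approximation property and an iteration on exponents. Tessera (2018) gave another proof, by an induction on Hausdorff distances between rescaled balls of $g$.

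The present proof needs neither argument. An optimal path from $\zero$ to $2x$ has a subpath with displacement $x$, and the two remaining pieces together also have displacement $x$. So $g(2x)$ is nearly $2g(x)$, and Alexander's bound follows by summing a geometric series (Lemmas 4 and 5). The geometric part of Zhang's proof rescales arcs of $\partial\BB$ and distinguishes cases by where the path leaves a strip. It is replaced by the inequality (2.6), which holds for all points at once.

\medskip\noindent
{\bf Remark 2.} Halving a path and then doubling the scale is Burago's (1992) method for periodic metrics, later used in periodic homogenization by Tran and Yu (2021). Lemma 4 is a lattice form of the planar case of Burago's cutting lemma, and of the theorem of Hobby and Rice (1965). Cooperman (2021) combined the latter with Alexander's theorem in the periodic setting. We do not know of an earlier use of Burago's argument for first passage percolation. Passing from one good configuration to an inequality for $g$, as we do in Lemma 5, also appears in Tessera (2018).

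\medskip\noindent
{\bf Remark 3.} Lemmas 1 and 2 are classical estimates of Kesten (1986, 1993). We prove them so that no estimate on passage times is taken on trust. The proof of Lemma 2 is the standard passage from a Poincar\'e inequality to exponential tails, due to Aida and Stroock (1994) and Bobkov and Ledoux (1997); see Boucheron, Lugosi and Massart (2013), Section 3.6. Bena\"{\i}m and Rossignol (2008) and Damron, Hanson and Sosoe (2014) use refinements of it in this model.

\section{Proof of Theorem 2.}
In this section $C$ and $c$ are positive constants that depend only on $F$ and may change from line to line. We quote three textbook facts.
\begin{itemize}
\item[(i)] In bond percolation with $p<p_c$, the number of vertices in the open cluster of the origin has a finite exponential moment (Grimmett (1999), Theorem 6.75).
\item[(ii)] {\em The BK inequality.} If some increasing events depend on finitely many edges, the probability that they occur on disjoint edge sets is at most the product of their probabilities (Grimmett (1999), Section 2.3).
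\item[(iii)] {\em The Efron--Stein inequality.} Let $Y$ be a square integrable function of finitely many independent variables, and let $Y_i$ be its value after the $i$th variable is resampled. Then ${\rm Var}\,Y\leq\frac12\sum_i\EE(Y_i-Y)^2$ (Boucheron, Lugosi and Massart (2013), Theorem 3.1).
\end{itemize}

For each vertex $x$, fix a path $\pi_x$ from $\zero$ to $x$ with $|x|$ edges. For an integer $N\geq1$, let ${\cal A}(x,N)$ be the event that every self-avoiding path with $N$ edges from $\zero$ has passage time larger than $T(\zero,x)$. Erasing loops does not increase passage times. Hence on ${\cal A}(x,N)$ there is a self-avoiding optimal path from $\zero$ to $x$ with fewer than $N$ edges, and every optimal path from $\zero$ to $x$ stays in $\{|v|<N\}$.

\medskip\noindent
{\bf Lemma 1} (Kesten). {\em There is an integer $K\geq1$ such that $\PP[{\cal A}(x,N)^c]\leq C\exp(-cN)$ whenever $N\geq K|x|$.}

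\medskip\noindent
{\bf Proof.} Choose $a>0$ with $F(a)<p_c$, and call $e$ open if $t(e)\leq a$. Let $X$ be the number of vertices in the open cluster of $\zero$. By (i), there are $b>0$ and $L\geq1$ such that, for all $j\geq0$,
\[
\sum_z\PP[\mbox{an open self-avoiding path with $j$ edges joins $\zero$ to $z$}]
\leq\EE[X;X>j]\leq L\exp(-bj).
\]
A self-avoiding path with $N$ edges, $k$ of them closed, contains $k+1$ disjoint open pieces of total length $N-k$. There are $\binom Nk$ choices for the lengths of the pieces and at most $4$ directions for each closed edge. Apply (ii) and sum over the endpoints of the pieces. For $0<\epsilon<1$, the probability that some such path from $\zero$ has $k\leq\epsilon N$ is then at most
\[
\sum_{k\leq\epsilon N}\binom Nk4^kL^{k+1}\exp(-b(N-k))
\leq L\exp(-bN)\left(\frac{4L\exp(b+1)}{\epsilon}\right)^{\epsilon N}.
\]
Fix $\epsilon$ so small that this is at most $L\exp(-bN/2)$. If no such path has $k\leq\epsilon N$, they all have passage time larger than $a\epsilon N$. On the other hand, if $K$ is large and $N\geq K|x|$, then
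\[
\PP[T(\pi_x)>a\epsilon N]\leq\big(\EE\exp(\lambda t(e))\big)^{|x|}\exp(-\lambda a\epsilon N)\leq\exp(-cN).
\]
Since $T(\zero,x)\leq T(\pi_x)$, the lemma follows. $\Box$

\medskip
In particular, $M_n(u)$ is almost surely finite and nonempty.

\medskip\noindent
{\bf Lemma 2} (Kesten). {\em If $N\geq1$ is an integer, $|x|\leq N$ and $0\leq s\leq N$, then}
\[
\PP\big[|T(\zero,x)-g(x)|>s\sqrt N\big]\leq C\exp(-cs).
\]

\noindent
{\bf Proof.} Let $Z$ be the least passage time of a self-avoiding path from $\zero$ to $x$ with at most $KN$ edges, and let $\gamma$ be a minimizer chosen by a fixed rule. Then $T(\zero,x)\leq Z\leq T(\pi_x)$. By Lemma 1 and the Cauchy--Schwarz inequality,
\[
\PP[Z\neq T(\zero,x)]\leq C\exp(-cN),\qquad 0\leq\EE Z-g(x)\leq CN\exp(-cN)\leq C. \tag{2.1}
\]
Let $Z_e$ be the value of $Z$ after $t(e)$ is replaced by an independent copy $t'(e)$. The pair $(Z,Z_e)$ is exchangeable, and $Z_e\leq Z+t'(e){\bf 1}_{\{e\in\gamma\}}$. For $|\beta|\leq\lambda/4$, (iii) and the bound $|\exp(y)-1|\leq|y|\exp|y|$ give
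\begin{align*}
{\rm Var}\exp(\beta Z)&\leq\sum_e\EE\big[(\exp(\beta Z_e)-\exp(\beta Z))^2;\,Z_e>Z\big]\\
&\leq\beta^2\sum_e\EE\big[t'(e)^2\exp(\lambda t'(e)/2)\big]\,\EE\big[\exp(2\beta Z);\,e\in\gamma\big]\\
&\leq DN\beta^2\,\EE\exp(2\beta Z),
\end{align*}
where $D=D(F)$. Put $\phi(\beta)=\log\EE\exp(\beta(Z-\EE Z))$. If also $DN\beta^2\leq1/2$, we obtain
\[
\phi(2\beta)\leq2\phi(\beta)-\log(1-DN\beta^2)\leq2\phi(\beta)+2DN\beta^2.
\]
Iteration gives $\phi(2\beta)\leq2^k\phi(2^{1-k}\beta)+4DN\beta^2$. The first term tends to $0$ as $k\to\infty$, because $\phi(0)=\phi'(0)=0$. Thus $\phi(\pm c/\sqrt N)\leq2$ for a small $c$. Markov's inequality and (2.1) finish the proof. $\Box$

\medskip
By a union bound, $g$ is nearly additive along optimal paths.

\medskip\noindent
{\bf Lemma 3.} {\em Let $r\geq2$ be an integer, $|x|\leq r$ and $0\leq s\leq r$. With probability at least $1-\exp(-s)$, an optimal path from $\zero$ to $x$ exists, and
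\[
g(y)+g(z-y)+g(x-z)\leq g(x)+C(s+\log r)\sqrt r \tag{2.2}
\]
whenever some optimal path from $\zero$ to $x$ visits $y$ and then $z$. The case $y=z$ is allowed.}

\medskip\noindent
{\bf Proof.} For an integer $H\geq K$, put $N=Hr$ and $\sigma=H(s+\log r)\leq2N$. Consider the event that ${\cal A}(x,N)$ occurs and
\[
|T(y,z)-g(z-y)|\leq\sigma\sqrt{2N}\quad\mbox{for all vertices with }|y|,|z|<N.
\]
By Lemma 1, and by Lemma 2 with $2N$ in place of $N$, it fails with probability at most
\[
C\exp(-cN)+CN^4\exp(-c\sigma)\leq CH^4r^{4-cH}\exp(-cHs).
\]
Since $r\geq2$, we can fix $H=H(F)$ so that this is at most $\exp(-s)$. On the event, all optimal paths stay in $\{|v|<N\}$. Along such a path, $T(\zero,y)+T(y,z)+T(z,x)=T(\zero,x)$. Replacing these four terms by their means gives (2.2). $\Box$

\medskip
The next lemma is deterministic.

\medskip\noindent
{\bf Lemma 4.} {\em If $x\in\ZZ^2$ and $v_0,\dots,v_k$ is a lattice path from $\zero$ to $2x$, then $v_j-v_i=x$ for some $i\leq j$.}

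\medskip\noindent
{\bf Proof.} Assume $x\neq\zero$. Interpolate the path linearly to a curve $\gamma:[0,k]\to\RR^2$, and put
\[
\Phi(a,b)=\gamma(b)-\gamma(a)-x,\qquad0\leq a\leq b\leq k.
\]
Suppose that $\Phi$ has no zero. Since its domain is a triangle, $\Phi$ has a continuous polar angle $\alpha(a,b)$. We have $\Phi(0,b)=-\Phi(b,k)$, so $\alpha(0,b)-\alpha(b,k)$ is an odd multiple $m\pi$ of $\pi$. By continuity, $m$ does not depend on $b$. Adding the cases $b=0$ and $b=k$ gives $\alpha(0,0)-\alpha(k,k)=2m\pi\neq0$. This is impossible, because $\Phi$ is constant on the diagonal $a=b$.

Hence $\gamma(b)-\gamma(a)=x$ for some $a\leq b$. If these two points are vertices, we are done. Otherwise they lie inside two distinct edges of the path, the later one being the translate of the earlier one by $x$. Take the lower or left endpoint of each. $\Box$

\medskip\noindent
{\bf Lemma 5} (Alexander). {\em If $r\geq2$ is an integer and $|x|\leq r$, then $g(x)\leq\mu(x)+C\sqrt r\log r$.}

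\medskip\noindent
{\bf Proof.} Apply Lemma 3 to $2x$ and $2r$, with $s=1$. Its event has positive probability, so we may pick a configuration in it and an optimal path from $\zero$ to $2x$. By Lemma 4, this path visits some $y$ and then $y+x$. By subadditivity and (2.2),
\[
2g(x)\leq g(y)+g(x)+g(x-y)\leq g(2x)+C\sqrt r\log r. \tag{2.3}
\]
The two ends of (2.3) are not random. Applying it to each $2^kx$ and using (1.2), we get
\[
g(x)-\mu(x)=\sum_{k\geq0}\frac{2g(2^kx)-g(2^{k+1}x)}{2^{k+1}}
\leq C\sum_{k\geq0}\frac{\sqrt{2^kr}\,\log(2^kr)}{2^{k+1}}\leq C\sqrt r\log r.\quad\Box
\]

\medskip\noindent
{\bf Proof of Theorem 2.} There are two steps.

\medskip\noindent
{\bf Probability estimate.} Let $x$ be the vertex that stands for $nu$. Then $|x-nu|\leq1$, and $|x|\leq Rn$ for an integer $R=R(F)\geq1$. Take $r=Rn$ and $y=z=v$ in Lemma 3, and use (1.2) and Lemma 5. With probability at least $1-\exp(-s)$, every $v\in M_n(u)$ satisfies
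\[
\mu(v)+\mu(x-v)\leq g(v)+g(x-v)\leq\mu(x)+C(s+\log n)\sqrt n.
\]
Since $\mu(nu)=n$, it follows that
\[
\mu(v)+\mu(nu-v)\leq n+C(s+\log n)\sqrt n\quad\mbox{for all }v\in M_n(u). \tag{2.4}
\]

\noindent
{\bf Geometric analysis.} The vectors $u$ and $w$ form a basis. The supporting line $u+\RR w$ misses the interior of $\BB$, so $\mu\geq1$ on it. By homogeneity,
\[
\mu(au+bw)\geq|a|\quad\mbox{for all real }a,b. \tag{2.5}
\]
Write any $v\in\RR^2$ as $au+bw$, so that $nu-v=(n-a)u-bw$. By the triangle inequality and (2.5),
\[
\mu(nu+bw)\leq\mu(v)+|n-a|\leq\mu(v)+\mu(nu-v). \tag{2.6}
\]
Exchanging $v$ and $nu-v$ gives the same bound for $\mu(nu-bw)$. By convexity, it holds for $\mu(nu+hw)$ whenever $|h|\leq|b|$. Finally, ${\rm dist}(v,{\bf L}_u)\leq\|bw\|=|b|$. Take for $v$ a vertex of $M_n(u)$ at distance $h_n(u)$ from ${\bf L}_u$. Then (2.4) gives (1.5). $\Box$

\section{Proof of Theorem 1.}
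Constants may now depend on $u$ and $\delta$ as well. Put $\rho=1-q/2+\delta$.

If $\delta\geq q/2$, then $\rho\geq\max\{1,\delta/2\}$ and Lemma 1 suffices. Indeed, let $x$ be the vertex that stands for $nu$, and let $N=\lfloor C_1n^\rho\rfloor$. On ${\cal A}(x,N)$ we have $h_n(u)<N$. For large $C_1$, we have $N\geq K|x|$ and $C\exp(-cN)\leq\exp(-n^{\delta/2})$ for all $n\geq1$. This proves (1.4).

Now let $\delta<q/2$. Since $q\leq1$, the inequality
\[
1-\frac{q/2-\delta}{l}>\frac12+\frac\delta2 \tag{3.1}
\]
holds at $l=q$, and hence for all $l$ near $q$. By the definition of $q$, we can choose such an $l$ for which (1.3) holds on one side of $\theta_0$ for some supporting line ${\bf S}$. Let $w$ be the unit vector along ${\bf S}$ that points to that side. For small $d\geq0$, the point $u+dw$ has a polar angle $\theta$ on that side, with $d_\theta=d$. Since $r_{\bf B}$ is bounded,
\[
\mu(u+dw)=\frac{r_{\bf S}(\theta)}{r_{\bf B}(\theta)}\geq1+c\,d^{1/l}.
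\]
Take $d=n^{\rho-1}=n^{-(q/2-\delta)}$, which tends to $0$. By (3.1), for all large $n$,
\[
\mu(nu+n^\rho w)\geq n+c\,n^{1-(q/2-\delta)/l}>n+C(n^{\delta/2}+\log n)\sqrt n,
\]
where $C$ is the constant of Theorem 2. Thus (1.5) with $s=n^{\delta/2}$ forces $h_n(u)<n^\rho$. This proves (1.4) with $C_1=1$ for all large $n$. Each $h_n(u)$ is almost surely finite, so increasing $C_1$ covers the finitely many remaining $n$. $\Box$

\medskip
The Corollary follows because $\delta>0$ is arbitrary.

\begin{center}
{\bf References}
\end{center}
{\parindent=0pt \parskip=2pt
Aida, S. and Stroock, D. (1994). Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. {\em Math. Res. Lett.} {\bf 1} 75--86.

Alexander, K. S. (1997). Approximation of subadditive functions and convergence rates in limiting-shape results. {\em Ann. Probab.} {\bf 25} 30--55.

Auffinger, A. and Damron, M. (2014). A simplified proof of the relation between scaling exponents in first-passage percolation. {\em Ann. Probab.} {\bf 42} 1197--1211.

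Bena\"{\i}m, M. and Rossignol, R. (2008). Exponential concentration for first passage percolation through modified Poincar\'e inequalities. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 44} 544--573.

Bobkov, S. and Ledoux, M. (1997). Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. {\em Probab. Theory Related Fields} {\bf 107} 383--400.

Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em Concentration Inequalities.} Oxford Univ. Press, Oxford.

Burago, D. (1992). Periodic metrics. {\em Adv. Soviet Math.} {\bf 9} 205--210.

Chatterjee, S. (2013). The universal relation between scaling exponents in first-passage percolation. {\em Ann. of Math.} {\bf 177} 663--697.

Cooperman, W. (2021). A near-optimal rate of periodic homogenization for convex Hamilton--Jacobi equations. arXiv:2110.09430.

Damron, M., Hanson, J. and Sosoe, P. (2014). Subdiffusive concentration in first-passage percolation. {\em Electron. J. Probab.} {\bf 19} no. 109, 1--27.

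Grimmett, G. (1999). {\em Percolation}, 2nd ed. Springer, Berlin.

Hobby, C. R. and Rice, J. R. (1965). A moment problem in $L_1$ approximation. {\em Proc. Amer. Math. Soc.} {\bf 16} 665--670.

Kesten, H. (1986). Aspects of first passage percolation. {\em Lecture Notes in Math.} {\bf 1180} 125--264. Springer, Berlin.

Kesten, H. (1993). On the speed of convergence in first-passage percolation. {\em Ann. Appl. Probab.} {\bf 3} 296--338.

Newman, C. M. and Piza, M. S. T. (1995). Divergence of shape fluctuations in two dimensions. {\em Ann. Probab.} {\bf 23} 977--1005.

Tessera, R. (2018). Speed of convergence in first passage percolation and geodesicity of the average distance. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 54} 569--586.

Tran, H. V. and Yu, Y. (2021). Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations. Preprint.

Zhang, Y. (2007). Shape curvatures and transversal fluctuations in the first passage percolation model. arXiv:math/0701689.
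\par}

\end{document}
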